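# Group splittings, stabilizers and least area cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papasoglu showed that a group quasi-isometric to a graph of coarse $PD(n)$ groups splits, provided the edge groups embed uniformly in coarse $PD(n-1)$ spaces. We give a simpler proof, in which the subgroup over which the group splits is found directly as a stabilizer. The same proof gives his theorem on graphs of groups whose vertex and edge groups have equal dimension.

## §0. Introduction

By Stallings' theorem [St], the large-scale geometry of a finitely generated group determines whether it splits over a finite subgroup. Papasoglu [P] obtained results of this kind for edge groups of any dimension, using the coarse topology of Kapovich and Kleiner [K-K]. Our aim is a simple proof of his results.

Graphs of groups will be finite with at least one edge, and splittings will be non-trivial. A *coarse $PD(n)$ group* is a group with a discrete cocompact simplicial action on a coarse $PD(n)$ space. A finitely generated group is *dominated* by a space if it embeds uniformly in it. The main theorem of [P] is the following.

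**Theorem 3.4** ([P, Theorem 3.4]). *Let $G$ be the fundamental group of a graph of groups in which each vertex group is coarse $PD(n)$ and each edge group is dominated by a coarse $PD(n-1)$ space. Then every finitely generated group quasi-isometric to $G$ splits over a subgroup quasi-isometric to one of the edge groups.*

We also obtain its companion. A graph of groups is *reduced* if no edge with distinct endpoints has a surjective edge map. This normalization is implicit in [P], since subdividing an edge would otherwise evade the two exceptions below.

**Theorem 3.5** ([P, Theorem 3.1]). *The same conclusion holds for a reduced graph of groups whose vertex and edge groups are coarse $PD(n)$ groups with $n$-dimensional classifying spaces, with two exceptions: a single loop whose edge maps are both onto, and a single segment whose edge group has index 2 on both sides.*

The proof in [P] generates a subgroup from elements that match up pieces of an edge space. This subgroup may be too large, and a second generating procedure, based on counting complementary components, cuts it down. Half $PD(n)$ spaces have to be followed through both steps.

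We record only which vertex spaces lie on which side of an edge space. There are two cases. If some edge space is too small to separate a $PD(n)$ space, the subgroup we want is the stabilizer of the two adjacent vertex spaces, taken up to a natural equivalence. If there is no such edge space, it is the coarse stabilizer of the two sides of an edge space. No generators, component counts or half $PD(n)$ spaces are needed. We keep two ideas from [P]: an edge space is pinned between two vertex spaces, and it can be recognized from a bounded piece.

As in [P], the last step is a criterion of Scott and Swarup [S-S]. Its non-crossing hypothesis is asserted without proof in [P], and it does need an argument. For example, remove the unit ball from $\mathbb Z^2*\mathbb Z^2$ and take the component containing most of the first factor. This component crosses its translate by a generator of that factor. Section 2 supplies an elementary least area argument for this point.

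The closest other work is that of Mosher, Sageev and Whyte, and of Margolis. The paper [MSW1] strengthens Theorem 3.5. The paper [MSW2] gives stronger conclusions than Theorem 3.4, but under finite depth and crossing graph hypotheses. Margolis [M] allows much more general vertex groups, but needs a coarse Poincaré duality edge group. Neither of these last two covers all of Theorem 3.4.

Section 1 recalls the coarse Jordan theorem, section 2 treats least area cuts, and section 3 proves both theorems at once. Section 4 contains two questions.

## §1. Preliminaries

Subsets of a connected graph or complex are sets of vertices, and $N_r$ denotes the closed $r$-neighborhood. We write $S\prec S'$ if $S\subset N_r(S')$ for some $r$, and $S\approx S'$ if also $S'\prec S$. The complement of $B$ is $B^*$, and $\partial B$ is the set of endpoints of edges joining $B$ to $B^*$. We often use the inclusion
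$$N_r(B)\cap N_r(B^*)\subset N_r(\partial B).$$
We call $B$ *essential* if neither $B\prec\partial B$ nor $B^*\prec\partial B$. The *corners* of $B$ and $C$ are the four intersections of $B$ or $B^*$ with $C$ or $C^*$. If a group $J$ acts, a set is *$J$-finite* if it is covered by finitely many $J$-orbits.

A map $g$ is a *uniform embedding* if $\rho_-(d(x,y))\le d(gx,gy)\le\rho_+(d(x,y))$ for non-decreasing functions $\rho_\pm$ tending to infinity, called its *control*. Suppose that a subgroup $J$ of a finitely generated group is at finite Hausdorff distance from a uniformly embedded finitely generated group $E$. Then $J$ is coarsely connected, hence finitely generated. It is coarsely equivalent to $E$, hence quasi-isometric to it.

A *coarse $PD(n)$ space* [K-K, §6] is a uniformly acyclic complex $X$ of bounded geometry with homotopy inverse chain maps $C_c^{n-*}(X)\rightleftarrows C_*(X)$, where the maps and homotopies have bounded displacement. For $n\ge1$ it is unbounded, since $H_c^0(X)=0$.

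We need one form of the coarse Jordan theorem of [K-K, Theorem 7.7 and Corollary 7.8]. Since the uniformity of the constants matters, we recall its proof.

**Proposition 1 (Coarse Jordan theorem).** *Let $X$ be a coarse $PD(n)$ space and $X'$ a coarse $PD(n-1)$ space. Let $B\subset X$, and let $g:\partial B\to X'$ be a uniform embedding. Then one of the following holds.*

*(a) $X=N_r(B)$ or $X=N_r(B^*)$.*

*(b) $X'=N_r(g(\partial B))$, and for each $s$, every ball of radius $R$ centered on $\partial B$ contains a point outside $N_s(B)$ and a point outside $N_s(B^*)$.*

*Here $r$ depends only on $X$, $X'$ and the control of $g$, and $R$ depends on these and on $s$.*

*Proof.* We may assume $\partial B\neq\emptyset$. The duality maps extend to arbitrary cochains and locally finite chains. Let $z$ be the $(n-1)$-cycle dual to $\delta1_B$. It is supported uniformly near $\partial B$. Extend $g$ to $X$ by nearest point projection. By uniform acyclicity, $g$ induces a chain map $g_\#$ that is controlled on each neighborhood of $\partial B$, and a coarse inverse of $g$ induces a controlled homotopy inverse there. The dual of $g_\#z$ is a $0$-cocycle on $X'$, that is, a constant $k$.

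If $k=0$, then $g_\#z$ bounds near its support, so $z$ bounds near $\partial B$. Hence $\delta1_B=\delta b$ with $b$ supported near $\partial B$. Then $1_B-b$ is constant, which gives (a).

If $k\ne0$, the dual of $g_\#z$ has full support, so $g(\partial B)$ is uniformly dense in $X'$. Replacing $B$ by $N_s(B)$ changes $z$ by the boundary of a chain near $N_s(\partial B)$, so it does not change $k$. Thus $g(\partial N_s(B))$ is dense too, with a constant depending on $s$. It follows that $\partial N_s(B)$ passes uniformly close to every point of $\partial B$. The same applies to $B^*$, which gives (b). ∎

## §2. The geometry of least area cuts

The exchange argument below is modelled on least area surfaces [FHS] and minimal cuts in graphs (see [D]). Letting all distances contribute to the area is an idea of Bergman [Be]. The finiteness statement in Lemma 2.2 is a variant of Kropholler's lemma on corners [Kr].

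**Proposition 2.1.** *Let a group $H$ act on a connected graph $Y$ of bounded valence, freely on vertices, preserving a partition of the vertices into sets called fibers. Let $J$ be the intersection of the stabilizers of two fibers $F,F'$. Suppose that some union of fibers $B_0$ contains $F$, misses $F'$ and has $J$-finite boundary. Then there is a $J$-invariant set $B$ with the same properties such that $B$ and $hB$ have an empty corner for every $h\in H$.*

*Proof.* Let $q$ bound the valence and put $\omega(x,y)=(2q)^{-d(x,y)}$. If $S,S'$ are invariant under a subgroup $K$, put
$$|S,S'|_K=\sum_{K\backslash(S\times S')}\omega(x,y).$$
A *cut* is a $J$-invariant union of fibers $B$ containing exactly one of $F,F'$. Its *area* is $|B,B^*|_J$.

If there are $\nu$ $J$-orbits of edges from $B$ to $B^*$, then $B\times B^*$ has at most $\nu kq^k$ orbits of pairs at distance $k$. So the area is finite exactly when $\partial B$ is $J$-finite, and in that case
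$$\sum_{J\backslash(B\times B^*)}d(x,y)\,\omega(x,y)<\infty.\tag{1}$$
In particular the cut $JB_0$ has finite area. The set of cuts is compact under pointwise convergence, and area is lower semicontinuous. Hence there is a cut $B$ of least area. As $B^*$ also has least area, we may assume $F\subset B$.

Fix $h\in H$ and put $K=J\cap hJh^{-1}$.

**Lemma 2.2.** *Let $D$ be the one of $B\cap hB$, $B\cap hB^*$ that misses $F$. Then $|D,B^*|_K$ is finite and at most $|D,B-D|_K$.*

*Proof.* Let $m(x)$ be the number of cosets $jK\in J/K$ with $x\in jD$. Grouping $K$-orbits into $J$-orbits gives
$$|D,B^*|_K=\sum_{J\backslash(B\times B^*)}m(x)\,\omega(x,y).$$
If $x\in jD$, then $jhB$ separates $x$ from $F$. Distinct cosets $jK$ give distinct cosets $jhJ$, and a given edge joins $gB$ to $gB^*$ for at most $2\nu$ cosets $gJ$. Hence $m(x)\le2\nu\,d(x,F)$. Since $\partial B\prec F$, we have $d(x,F)\le d(x,y)+\text{const}$ on $B\times B^*$. So the sum is finite by (1).

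For $i\ge1$ put $D_i=\{x:m(x)\ge i\}$. The set $B-D_i$ is a cut, and comparing its area with that of $B$ gives $|D_i,B^*|_J\le|D_i,B-D_i|_J$. Summing over $i$, we get
$$|D,B^*|_K\le\sum_{J\backslash(B\times B)}\max\{m(x)-m(y),0\}\,\omega(x,y)\le|D,B-D|_K.$$
The last inequality holds because at least $m(x)-m(y)$ cosets $jK$ satisfy $x\in jD$ and $y\notin jD$. ∎

We return to the proposition. Suppose that all four corners are non-empty. Each of the sets $S=B,B^*,hB,hB^*$ is the union of two corners $C,C'$, and we put $\sigma(S)=|C,C'|_K$. Choose $S$ with $\sigma(S)$ least.

The lemma applies to all four sets, using $hF$, $hF'$ and $hJh^{-1}$ for the last two. So $S$ contains a corner $D$ with $|D,S^*|_K$ finite and at most $\sigma(S)$. Let $S'$ be the other one of the four sets that contains $D$. Then $S'-D$ is a proper subset of $S^*$. Since $\omega>0$,
$$\sigma(S')=|D,S'-D|_K<|D,S^*|_K\le\sigma(S),$$
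a contradiction. ∎

## §3. Graphs of groups

We identify a finitely generated group $H$ with the vertex set of a Cayley graph. For $J\le H$, a set $S$ is $J$-finite exactly when $S\prec J$. A set $B\subset H$ is *$J$-almost invariant* if $JB=B$ and $\partial B$ is $J$-finite. It is *non-trivial* if neither $B$ nor $B^*$ is $J$-finite.

**Theorem** (Scott–Swarup [S-S, Theorems 2.8 and 3.13]). *Let $J\le H$ be finitely generated groups and let $B$ be a non-trivial $J$-almost invariant set. Either of the following conditions implies that $H$ splits over a subgroup commensurable with $J$.*

*(i) For every $h\in H$, some corner of $B$ and $hB$ is $J$-finite.*

*(ii) For every $h\in H$, one of $h\partial B\cap B$ and $h\partial B\cap B^*$ is $J$-finite. In addition, if $K$ is commensurable with an infinite index subgroup of $J$, then $H$ has no non-trivial $K$-almost invariant set.*

Condition (i) is the one used in [P]. Condition (ii) goes back to Dunwoody and Swenson [D-S].

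Let $G$ be the fundamental group of a graph of finitely generated groups, with Bass–Serre tree $T$. We use the usual tree of spaces [S-W]. This is a connected locally finite graph $Z$ with a free cocompact $G$-action and an equivariant simplicial surjection $p:Z\to T$. Put $Z_v=p^{-1}(v)$. For an oriented edge $e$, let $U_e$ be the preimage of the component of $T-e$ containing its initial vertex. The edge group $G_e$ acts cocompactly on $Z_e=\partial U_e$.

Both theorems of the introduction follow from the next one.

**Theorem 3.1.** *Suppose that each edge group is dominated by a coarse $PD(n-1)$ space. Suppose also that for each oriented edge $e$, with initial vertex $v$, there is a uniformly embedded coarse $PD(n)$ space $\Sigma_e\subset Z$ with $Z_v\prec\Sigma_e\prec U_e$. Then every finitely generated group $H$ quasi-isometric to $G$ splits over a subgroup quasi-isometric to an edge group.*

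*Proof.* Choose $\Sigma_e$ for one edge in each $G$-orbit, and use translates for the others. Let $f:Z\to H$ be a quasi-isometry with quasi-inverse $\bar f$. Put $P_e=f(\Sigma_e)$ and $W_e=f(Z_e)$. We call the $H$-translates of the $P_e$ *sheets*, and those of the $W_e$ *walls*. They are uniformly embedded copies of finitely many spaces, with a common control.

Call an edge group, and the corresponding walls, *wide* if the boundary of some essential subset of some coarse $PD(n)$ space embeds uniformly in it. Otherwise call them *narrow*.

**Lemma 3.2.** *There are constants $r(t)$ and $R(t,s)$ such that the following hold for every sheet $P$, every wall $W$ and every $t$.*

1. *If $\partial B\subset N_t(W)$, then $P\subset N_{r(t)}(B)$, or $P\subset N_{r(t)}(B^*)$, or $B$ **divides** $P$. The last means that, for each $s$, every ball of radius $R(t,s)$ centered on $W$ meets both $P-N_s(B)$ and $P-N_s(B^*)$. It can happen only if $W$ is wide.*
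2. *Every ball of radius $r(t)$ centered on $P$ meets $P-N_t(W)$.*
3. *If a wide wall $W'$ is contained in $N_t(W)$, then $W\subset N_{r(t)}(W')$.*

*Proof.* Write $P=\phi(X)$, with $X$ a coarse $PD(n)$ space and $\phi$ a uniform embedding. Nearest point projection to $W$, followed by the domination map, gives a map $g$ to a coarse $PD(n-1)$ space $X'$. On each $N_t(W)$ it is a uniform embedding, with control depending only on $t$. We apply Proposition 1 three times.

1. Take $C=\phi^{-1}(B)$ and the map $g\phi$, noting that $\phi(\partial C)$ lies uniformly near $\partial B$. Case (a) gives the first two alternatives. In case (b), $C$ is essential, so $W$ is wide. Also $g\phi(\partial C)$ is uniformly dense in $X'$, so $\phi(\partial C)$ passes uniformly close to every point of $N_t(W)\supset\partial B$. Thus points far from $\partial C$ map to points far from $\partial B$, and (b) says that $B$ divides $P$.

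2. Otherwise there would be arbitrarily large balls $C\subset X$ with $\phi(\partial C)$ in the $t$-neighborhood of a wall. But a large ball satisfies neither (a) nor (b).

3. Take an essential set $C$ witnessing that $W'$ is wide, fixed once for each orbit of edges, and the map $\partial C\to W'\to X'$. Case (a) is impossible. So $g(W')$ is uniformly dense in $X'$, and the assertion follows. ∎

Let $\partial B\subset N_t(W)$. We say that a sheet $P$ *lies in* $B$ if $P\prec B$. By part 2, $P$ cannot lie in both $B$ and $B^*$. By part 1, therefore, a sheet that lies in $B$ is contained in $N_{r(t)}(B)$.

Put $A_e=\bar f^{-1}(U_e)$, so that $A_{\bar e}=A_e^*$. There is a constant $c$ such that, for all $e$,
$$\partial A_e\subset N_c(W_e),\qquad W_e\subset N_c(P_e),\qquad P_e\subset N_c(A_e).$$
For the last inclusion, note that $P_e-A_e$ is uniformly near $W_e$ and use part 2. Put $r=\max\{c,r(c)\}$.

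Now fix an edge $e$, narrow if possible, and write
$$A=A_e,\qquad W=W_e,\qquad P=P_e,\qquad Q=P_{\bar e}.$$
After translating $f$ we may assume $1\in W$. Since $W$ is within $c$ of both $P$ and $Q$, we have:

$(*)$ *If $P$ lies in $hA$ and $Q$ lies in $hA^*$, then $W\subset N_{r+2c}(hW)$. In particular $h^{-1}\in N_{r+2c}(W)$.*

We will find a subgroup $J\approx W$ to which the Scott–Swarup theorem applies. By §1 such a $J$ is finitely generated and quasi-isometric to $G_e$, so this will finish the proof.

**Case 1: $W$ is narrow.** For each $h$, every sheet lies in exactly one of $hA$, $hA^*$. Call two sheets *equivalent* if they lie on the same side for every $h$. The group $H$ acts on the set $V$ of classes. Let $v,w$ be the classes of $P,Q$, with stabilizers $H_v,H_w$, and put
$$J=H_v\cap H_w.$$
By $(*)$, $J\prec W$.

The intersection of two inequivalent sheets is contained in some $N_{r+c}(hW)$. So, by Lemma 3.2(2), two sheets through a point $x$ are equivalent if they agree on a ball of a fixed radius about $x$. Hence the sheets meeting a given finite set fall into finitely many classes.

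For $x\in W$, the sheets $x^{-1}P$ and $x^{-1}Q$ meet $N_c(1)$. So the pair $(x^{-1}v,x^{-1}w)$ takes finitely many values, which means that $W\prec J$. In the same way $P\prec H_v$ and $Q\prec H_w$. Thus $J\approx W$, and by Lemma 3.2(2) neither $H_v$ nor $H_w$ is $J$-finite.

Let $Y$ be the Cartesian product of the Cayley graph of $H$ with an edge, with vertex set $H\times\{v,w\}$. Partition it into the fibers of the map $(h,u)\mapsto hu\in V$, and let $F,F'$ be the fibers over $v,w$. Let $B_0$ be the union of the fibers over classes that lie in $A$. If $(h,u)\in\partial B_0$, then a sheet lying in $A$ and a sheet lying in $A^*$ both pass within $c+1$ of $h$. So $h\in N_{r+2c+1}(W)$, and $\partial B_0$ is $J$-finite.

Let $B$ be the set given by Proposition 2.1, and put $B_1=\{h:(h,v)\in B\}$. This set is $J$-almost invariant and satisfies (i). It contains $H_v$. Its intersection with $H_w$ is $J$-finite, because $(h,v)\in\partial B$ for $h\in B_1\cap H_w$. So $B_1$ is non-trivial, which settles this case.

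**Case 2: all walls are wide.** Here $H$ itself has a Jordan property.

**Lemma 3.3.** *For each $t$ there is $r'$ such that, if $\partial B\subset N_t(W)$, then $H=N_{r'}(B)$, or $H=N_{r'}(B^*)$, or $W\subset N_{r'}(\partial B)$.*

*Proof.* If $B$ divides a sheet, the third alternative holds. Otherwise each $f(Z_u)$, being uniformly near a sheet, is contained in a uniform neighborhood of $B$ or of $B^*$. If one side serves for all vertices $u$, one of the first two alternatives holds. If not, some edge $e'$ of $T$ has an endpoint of each kind. Then $W_{e'}$ is contained in a uniform neighborhood of $\partial B$, and Lemma 3.2(3) gives the third alternative. ∎

Consider the subgroup
$$J=\{h\in H: hA\approx A\text{ and }hA^*\approx A^*\}.$$
Again $J\prec W$ by $(*)$. For the converse we claim that, for a sufficiently large fixed $\rho$:

*If $x,y\in W$ and the sets $x^{-1}A$, $y^{-1}A$ agree on $N_\rho(1)$, then $h=xy^{-1}\in J$.*

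Since $N_\rho(1)$ has finitely many subsets, the claim gives $W\prec J$.

To prove it, note that $x\in W\cap hW$ and that $A$ and $hA$ agree on $N_\rho(x)$. Hence
$$P\cap N_{\rho-c}(x)\subset N_c(hA).$$
For large $\rho$ this shows that $hA$ does not divide $P$. Nor can $P$ lie in $hA^*$, since then $P\cap N_{\rho-c}(x)\subset N_{r+c}(hW)$, contrary to Lemma 3.2(2). So $P$ lies in $hA$, and likewise $Q$ lies in $hA^*$. Exchanging $x$ and $y$ gives the same statements for $h^{-1}$, so $hW\subset N_{r+2c}(W)$ by $(*)$.

The symmetric difference $D$ of $A$ and $hA$ therefore has $\partial D\subset N_{r+3c}(W)$, and it misses $N_\rho(x)$. For large $\rho$, Lemma 3.3 leaves only the possibility $H=N_{r'}(D^*)$. Thus $D\prec W$. Since $W\prec P$ and $W\prec Q$, the wall $W$ is coarsely contained in each of $A,A^*,hA,hA^*$. Hence $h\in J$. This proves the claim, and $J\approx W$.

The set $B=JA$ is $J$-almost invariant, since $\partial B\subset J\partial A$. We have $P\prec B$. Also $Q\cap B$ is $J$-finite, because $Q\cap hA\subset N_{r+c}(hW)$ for all $h\in J$. Neither $P$ nor $Q$ is $J$-finite, so $B$ is non-trivial.

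It remains to check (ii). Let $h\in H$. If $B$ fails to divide one of $hP,hQ$, then $hW\prec B$ or $hW\prec B^*$. If it divides both, then $W\prec hP$ and $W\prec hQ$. In that case $W\prec hW$, so $hW\prec W$ by Lemma 3.2(3). Either way, one of $h\partial B\cap B$ and $h\partial B\cap B^*$ is $J$-finite.

Finally, if $K\prec J$ and there is a non-trivial $K$-almost invariant set, then Lemma 3.3 gives $W\prec K$. So $K$ is not commensurable with an infinite index subgroup of $J$. Thus (ii) holds. ∎

*Proof of Theorem 3.4.* Each $Z_v$ is uniformly embedded in $Z$ and quasi-isometric to a coarse $PD(n)$ space. Apply Theorem 3.1 with $\Sigma_e\approx Z_v$. ∎

*Proof of Theorem 3.5.* As in [P], we use two facts from [K-K]. A coarse $PD(n)$ subgroup of a coarse $PD(n)$ group has finite index (a consequence of Theorem 7.7 there). For a graph of groups as in the statement, the part of the tree of spaces over a line of $T$ is, up to quasi-isometry, a coarse $PD(n+1)$ space (Theorem 11.13 there). This part is uniformly embedded in $Z$, because a path that leaves it must return through the same edge space.

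By the first fact, $T$ is locally finite and $Z_u\approx Z_v$ for all vertices $u,v$. Since the graph of groups is reduced and is not one of the two exceptions, $T$ has no leaves and is not a line. By cocompactness, each component of $T-e$ contains a branch point, and hence a line. Let $\Sigma_e$ be the space over such a line in $U_e$, and apply Theorem 3.1 with $n+1$ in place of $n$. ∎

## §4. Questions

The proof locates the splitting. The group $H$ splits over a subgroup at finite Hausdorff distance from $f(Z_e)$ for every narrow edge $e$, and for every edge if none is narrow.

**Question 1.** When both kinds of edge occur, is the same true of the wide ones?

Domination was used only to prove Lemma 3.2. Papasoglu [P, Question 1] asks what happens without it. Our argument does not reach the following test case.

**Question 2.** Let $G$ be an amalgam of two closed hyperbolic surface groups over a free group of rank 2. Does every group quasi-isometric to $G$ split over a subgroup quasi-isometric to that free group?
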